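# Minimum delay range for the control of unstable steady states with high-frequency modulation of the delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which steady states can be stabilized by diagonal delayed feedback with a rapidly modulated delay, and how long the delay line must be, when both the gain and the waveform are free. Control is possible if and only if the Jacobian has no real nonnegative eigenvalue. For a focus with eigenvalues $\lambda\pm i\omega$ and $r=\lambda/\omega$, we find the minimum delay range exactly when $r<2/\pi$. For large $r$ it is of order $(\ln r)^2/\omega$, whereas extended time-delayed feedback at its resonant delay needs a mean delay linear in $r$. The order becomes $r^{k-1}(\ln r)^{2k}/\omega$ for $k$ distinct growth rates, and $e^{\pi r/2}/\omega$ when only bounds on the spectrum are known. Each law is proved by a lower bound valid for all waveforms and an explicit modulation that matches it. We also show that a focus can be stabilized at all but at most two coupling phases, and that the largest tolerable latency lies between $1/\lambda$ and $4/\lambda$.

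## I. Introduction

The work of Ott, Grebogi and Yorke [1] showed that unstable states of nonlinear systems can be maintained by small perturbations. In the time-delayed feedback control of Pyragas [2], the perturbation is proportional to the difference between a delayed state and the present one. It vanishes at every equilibrium, so the position of the target need not be known.

The method has a limited reach. For a focus with eigenvalues $\lambda\pm i\omega$, diagonal feedback at the resonant delay $\tau=\pi/\omega$ [3] requires $\lambda\tau<2$. The extended scheme of Socolar *et al.* [4] adds infinitely many delays with weights proportional to $R^n$. Dahms, Hövel and Schöll [5] showed that its limit at this delay is $\lambda\tau=2(1+R)/(1-R)$. Any focus can thus be reached as $R\to1$, but the mean delay $\tau/(1-R)$ must exceed $\pi^2r/(4\omega)$, where $r=\lambda/\omega$. Other remedies are several independent delay lines [6], a low-pass filtered reference signal [7], and the design of a full gain matrix [8].

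Variable-delay feedback control keeps a single delay line and modulates its length [9]. It has been realized electronically [10] and applied to oscillator networks [11]. Fast modulation acts as a distributed delay [12]. On this basis, Gjurchinovski, Jüngling, Urumov and Schöll [13] computed control domains for sawtooth, sine and square waves, with phase-dependent coupling, latency and two delay lines. For a weakly unstable focus they found the domains considerably enlarged. Their analysis does not determine what the best waveform can achieve.

Related optimization problems have been solved in other settings. Atay [14] showed that near a Hopf bifurcation a stabilizing discrete delay is locally the best distribution with a given mean. For maps, Dmitrishin *et al.* [15] obtained the minimum number of delays from extremal properties of polynomials that omit a prescribed set. Treating stabilization as a problem of omitted values is also standard in robust control [16], and we follow that approach.

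In this paper we optimize over all gains and waveforms. Section II formulates the problem. Section III contains the main result, the minimum delay range for a focus. Section IV extends it to several unstable modes. Section V treats uncertain spectra and gives a necessary and sufficient condition for control. Sections VI–VIII take up the three extensions studied in Ref. [13], and Sec. IX concludes.

## II. Variable-delay feedback control

Near an equilibrium with real Jacobian $\widehat{\mathbf A}$, the controlled system is

$$
\dot{\mathbf x}(t)=\widehat{\mathbf A}\mathbf x(t)+K[\mathbf x(t-\tau(t))-\mathbf x(t)].\tag{1}
$$

The gain $K$ is a scalar. The delay has a fixed waveform with period $2\pi/\nu$ and takes values in $[0,T]$. We call $T$ the *delay range*.

Let $\rho(\theta)$ be the distribution of $\tau$ over one period, with delta peaks allowed. Every distribution on $[0,T]$ occurs, because $\tau$ can run through the inverse cumulative distribution function once per period. In the high-frequency limit, $\mathbf x(t-\tau(t))$ is replaced by $\int\rho(\theta)\mathbf x(t-\theta)d\theta$. As in Ref. [13], control is called successful if this averaged system is exponentially stable.

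Successful control stabilizes Eq. (1) for all sufficiently large $\nu$ [12]. We recall the argument. On a fixed time interval, solutions with initial history of unit norm are bounded and Lipschitz, uniformly in $\nu$ and in the starting time. After time $T$, the integrals of the modulated and averaged terms over one modulation period therefore differ by $O(\nu^{-2})$. By Gronwall's inequality, the solution then stays within $O(\nu^{-1})$ of an averaged solution. Choose the interval so long that the history norm of the latter falls below $1/4$. For large $\nu$, the history norm for Eq. (1) is then halved on each such interval. The same argument applies with a coupling phase or a latency.

With the weight $w=K\rho$, the characteristic equations are

$$
g(\Lambda)\equiv\Lambda+B(\Lambda)=\mu,\qquad B(\Lambda)=\int_0^T(1-e^{-\Lambda\theta})\,w(\theta)\,d\theta,\tag{2}
$$

where $\mu$ runs through the eigenvalues of $\widehat{\mathbf A}$. Control is successful exactly when $g$ omits all these values on $\mathbb C_+=\{\mathrm{Re}\,\Lambda\ge0\}$.

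A gain $K\le0$ always fails. Indeed, for $\mu\in\mathbb C_+$ the map $\Lambda\mapsto\mu-B(\Lambda)$ then sends the closed disk with center $\mu+|K|$ and radius $|K|$ into itself, so it has a fixed point. We therefore take $w\ge0$ and call $B$ a *control function* with gain $K=\int w$ and range $T$. Sums of control functions are control functions. On $\mathbb C_+$,

$$
|B-K|\le K,\qquad \mathrm{Re}\,B\ge0,\qquad |B|\le KT|\Lambda|.\tag{3}
$$

In particular, eigenvalues with $\mathrm{Re}\,\mu<0$ are always omitted. Since $g$ is real on the real axis, it omits $\mu$ and $\bar\mu$ together. Roots in $\mathbb C_+$ satisfy $|\Lambda|\le|\mu|+2K$. By Rouché's theorem, their number can change under a continuous variation of parameters only when a root lies on the imaginary axis. We refer to this as *continuation*.

On the real half-axis $x\ge0$, the derivative $g'(x)=1+\int\theta e^{-x\theta}w\,d\theta$ is at least $1$, nonincreasing and log-convex. Hence

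$$
\sigma(x)\equiv-g''(x)/g'(x)\ \text{ is nonincreasing, and }\ 0\le\sigma\le T.\tag{4}
$$

Since $g$ increases from $0$ to $\infty$, an eigenvalue in $[0,\infty)$ can never be omitted.

## III. Minimum delay range for an unstable focus

Let the eigenvalues be $\lambda\pm i\omega$ with $\lambda,\omega>0$. Let $T_{\min}$ be the infimum of the ranges of successful controllers. We prove the following two statements.

*For $r<2/\pi$, no modulation needs less range than a constant delay, and*

$$
\omega T_{\min}=y_0+\sin y_0,\qquad r=\frac{1-\cos y_0}{y_0+\sin y_0},\qquad 0<y_0<\pi.\tag{5}
$$

*For every $r\ge2/\pi$,*

$$
\frac{(\ln r+4)^2}{45}\le\omega T_{\min}\le200\ln^2(r+2).\tag{6}
$$

**Short ranges.** Choose the unit of time so that $T=1$, and suppose that $\omega=y_0+\sin y_0<\pi$. Consider the half-strip $\mathrm{Re}\,\Lambda>0$, $0<\mathrm{Im}\,\Lambda<\pi$. On its lower edge $\mathrm{Im}\,g=0$, and on its upper edge $\mathrm{Im}\,g\ge\pi$. Neither edge contains a root of $g=\lambda+i\omega$. On the left edge $\Lambda=iy$ we have $1-\cos y\theta\le\tan(y/2)\sin y\theta$, so a root requires

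$$
\lambda\le(\omega-y)\tan(y/2)\le1-\cos y_0.
$$

The last step holds because the derivative of the middle expression has the sign of $\omega-y-\sin y$.

If $\lambda>1-\cos y_0$, the uncontrolled root $\lambda+i\omega$ therefore cannot leave the half-strip as the gain is raised from zero. Every waveform fails.

If $\lambda<1-\cos y_0$, take the constant delay $\tau=1$ and $K=1$. Then $g(iy)=1-\cos y+i(y+\sin y)$, whose imaginary part equals $\omega$ only at $y=y_0$. Continuation from negative $\lambda$ proves stability.

The ratio in Eq. (5) increases from $0$ to $2/\pi$, since its derivative has the sign of $y_0\sin y_0$. This proves Eq. (5). It also shows that $\omega T\ge\pi$ is necessary when $r\ge2/\pi$.

**Lower bound.** We use the sharp form of Landau's theorem [17]. If $F$ is holomorphic in the unit disk and omits $0$ and $1$, then

$$
|F'(0)|\le2|F(0)|\big(\big|\ln|F(0)|\big|+C_0\big),\qquad C_0=\frac{\Gamma(1/4)^4}{4\pi^2}=4.3768\ldots
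$$

For a function on the open right half-plane, the map $z\mapsto x(1+z)/(1-z)$ turns this into

$$
x|F'(x)|\le|F(x)|\big(\big|\ln|F(x)|\big|+C_0\big),\qquad x>0.\tag{7}
$$

Put $a=C_0/2=2.188\ldots$ and $b=C_0+\ln2=5.070\ldots$. Let $f$ be holomorphic in the open half-plane, real on the real axis, and different from $\pm i$. Applying Eq. (7) to $F=(f-i)/(f+i)$ gives

$$
x_0|f'(x_0)|\le a\quad\text{whenever }x_0>0\text{ and }f(x_0)=0.\tag{8}
$$

For a successful controller we take $f=(\lambda-g)/\omega$ and define $x_0$ by $g(x_0)=\lambda$. Then

$$
x_0\le x_0g'(x_0)\le a\omega.\tag{9}
$$

Next apply Eq. (7) to $F=(1+if)/2$, writing $f=\sinh u$ with $u\ge0$ on $(0,x_0]$. Since $|F|=\frac12\cosh u$, we obtain $x|u'|\le u+b$. Thus $x(u+b)$ is nondecreasing, and $u(x)\le b(x_0/x-1)$.

Let $0\le\xi<x_0$ and $0<x\le x_0$. By Eq. (4), $g'(t)\le e^{x\sigma(\xi)}g'(t+x)$ for $t\ge\xi$. Integrating from $\xi$ to $x_0$ and using that $g$ is increasing and concave,

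$$
\lambda-g(\xi)\le e^{x\sigma(\xi)}\big[g(x_0+x)-g(x)\big]\le e^{x\sigma(\xi)}\big[xg'(x_0)+\omega\sinh u(x)\big].
$$

With Eq. (9) and $a+\sinh u\le ae^u$, this becomes

$$
\lambda-g(\xi)\le a\omega\exp\Big[x\sigma(\xi)+b\Big(\frac{x_0}{x}-1\Big)\Big].\tag{10}
$$

Now set $\omega=1$ and $\xi=0$. For $0<x\le x_0$ we find $r\le a\exp(xT+ab/x-b)$. The same inequality holds for $x_0<x\le a$, by Eq. (10) at $x=x_0$. Since $T\ge\pi>b/a$, we may choose $x=\sqrt{ab/T}$, which gives

$$
\ln r+b-\ln a\le2\sqrt{abT}.
$$

Because $b-\ln a>4$ and $4ab<45$, the lower bound in Eq. (6) follows.

**A matching modulation.** We need a nonnegative kernel whose Laplace transform is very large at the origin and small nowhere in $\mathbb C_+$. The telegraph process of Goldstein and Kac [18] provides one. For $\beta\ge0$, let $E(\Lambda)=p(T)$, where

$$
p'=\beta q,\qquad q'=\beta p-\Lambda q,\qquad p(0)=1,\quad q(0)=0.
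$$

In the expansion in powers of $\beta$, the term of order $2n\ge2$ is the Laplace transform over $[0,T]$ of $\beta^{2n}\theta^{n-1}(T-\theta)^n/[(n-1)!\,n!]$. Summation gives

$$
E(\Lambda)=1+\int_0^Te^{-\Lambda\theta}J(\theta)\,d\theta,\qquad 
J(\theta)=\beta\sqrt{\frac{T-\theta}{\theta}}\;I_1\!\Big(2\beta\sqrt{\theta(T-\theta)}\Big)\ge0,\tag{11}
$$

where $I_1$ is the modified Bessel function. On $\mathbb C_+$ this function satisfies

$$
E(0)=\cosh\beta T,\qquad |E|\ge1,\qquad |E-1|\le e^{2\beta^2T/|\Lambda|}-1.\tag{12}
$$

The first relation is immediate. For the others, note that

$$
(|p|^2-|q|^2)'=2\,\mathrm{Re}\,\Lambda\,|q|^2\ge0,\qquad(|q'|^2-\beta^2|q|^2)'=-2\,\mathrm{Re}\,\Lambda\,|q'|^2\le0.
$$

These give $|p|^2\ge1+|q|^2$ and $|q'|^2\le\beta^2(1+|q|^2)\le\beta^2|p|^2$. Hence $|\Lambda q|\le2\beta|p|$, that is, $|p'/p|\le2\beta^2/|\Lambda|$. Integration over $[0,T]$ completes the proof of Eq. (12).

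In units with $\omega=1$, define $\gamma>0$ by $r=0.3+5(\cosh\gamma-1)$, and take

$$
w(\theta)=\tfrac1{20}\mathbf 1_{[0,10]}(\theta)+5J(\theta),\qquad T=200\gamma^2,\qquad\beta=\gamma/T.\tag{13}
$$

The gain is $K=r+1/5$. For $r\ge2/\pi$ we have $T>10$. Also $e^\gamma\le2\cosh\gamma\le r+2$, so the range satisfies the upper bound in Eq. (6). It remains to prove stability.

The characteristic equation is

$$
G(\Lambda)=5[E(\Lambda)-1],\qquad G(\Lambda)=\Lambda+\tfrac1{20}\int_0^{10}(1-e^{-\Lambda\theta})d\theta-0.3-i.\tag{14}
$$

For $\Lambda=iv/10$ with real $v$, we have $G=X-0.3+i(Y-1)$, where

$$
X=\frac12\Big(1-\frac{\sin v}{v}\Big),\qquad Y=\frac v{10}+\frac{1-\cos v}{2v},\qquad |Y|\le\frac{|v|}{10}+\min\Big(\frac{|v|}4,\frac1{|v|}\Big).
$$

We show that Eq. (14) has no imaginary root as long as $\beta^2T\le1/200$.

For $|v|\le1$ we have $0\le X\le1/12$ and $|Y|\le0.35$. Therefore

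$$
|G+5|^2\le(4.7+1/12)^2+1.35^2<25\le|5E|^2.
$$

For $|v|\ge1$, Eq. (12) gives $5|E-1|\le5(e^{0.1}-1)/|v|<0.53/|v|$. On the other hand, $|v||G|\ge0.6$, because

- for $1\le|v|\le2$: $\;|v|(1-|Y|)\ge|v|-0.35v^2\ge0.6$;
- for $2\le|v|\le\pi$: $\;|v|(1-|Y|)\ge|v|-v^2/10-1\ge0.6$;
- for $|v|\ge\pi$: $\;|v|(X-0.3)=|v|/5-\frac12\sin|v|\ge\pi/5$.

By continuation in $\beta$ at fixed $T$, it suffices to treat $\beta=0$, where Eq. (14) reads $G=0$. The estimates above show that $|Y|<1$ for $|v|\le\pi$ and $X>0.3$ for $|v|\ge\pi$. The constant $0.3$ in $G$ can thus be lowered to a negative value without producing an imaginary root. For a negative value there is no root in $\mathbb C_+$, by Eq. (3). This completes the proof of Eq. (6).

## IV. Several unstable modes

Suppose that the eigenvalues in $\mathbb C_+$ have exactly $k$ distinct real parts $\lambda_j=c_j\lambda$, with fixed $0<c_1<\dots<c_k=1$, and that they satisfy $\omega\le|\mathrm{Im}\,\mu|\le\Omega$. *Then, as $r=\lambda/\omega\to\infty$,*

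$$
\omega T_{\min}\asymp r^{k-1}(\ln r)^{2k}.\tag{15}
$$

Here $\asymp$ means that the ratio of the two sides stays between positive constants depending only on the $c_j$ and $\Omega/\omega$. The letters $c$ and $C$ denote such constants. We set $\omega=1$ and $L=\ln r$, and take $r$ large.

**Lower bound.** Define $x_j$ by $g(x_j)=\lambda_j$. Equation (9) gives $x_j\le x_jg'(x_j)\le a\Omega$. Equation (10) with $x=2bx_j/L$ gives

$$
x_j\,\sigma(\xi)\ge cL^2\tag{16}
$$

whenever $\lambda_j-g(\xi)$ is at least a fixed positive multiple of $r$. For $j=1$ and $\xi=0$, this yields $Tx_1\ge cL^2$.

Next choose $\xi$ with $g(\xi)=(\lambda_j+\lambda_{j+1})/2$. On $[x_j,\xi]$, Eq. (4) gives $g'(t)\le g'(x_j)e^{-\sigma(\xi)(t-x_j)}$. Integrating,

$$
\sigma(\xi)\le\frac{2g'(x_j)}{\lambda_{j+1}-\lambda_j}\le\frac{C}{rx_j}.
$$

Equation (16) for the index $j+1$ now gives $x_{j+1}\ge crL^2x_j$. Multiplying these inequalities and using $x_k\le a\Omega$, we obtain $T\ge cr^{k-1}L^{2k}$.

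**One stage of the controller.** Fix $\eta\in(0,1)$ with $4k\eta<c_{j+1}-c_j$ for all $j<k$. For $cr\le D\le r$ we construct a control function $H(z)$, with gain $D+1/4$ and range $O(L^2)$, such that on $\mathbb C_+$

$$
\begin{aligned}
&\text{(i)}&&|H-D-iy|\ge1/16&&\text{for real } y \text{ with }1\le|y|\le\Omega,\\
&\text{(ii)}&&|H-D-1/4|\le2/|z|&&\text{for }|z|\ge1/8,\\
&\text{(iii)}&&\mathrm{Re}\,H\le D+2\eta r.
\end{aligned}
$$

Let $B_0(z)=\frac12\int_0^1(1-e^{-z\theta})d\theta$. It satisfies $|\mathrm{Im}\,B_0|\le1/2$, $|B_0|\le\min(1,|z|/4)$ and $|B_0-1/2|\le1/|z|$.

Let $\Phi(z)=2\int_0^1(1-\theta)e^{-z\theta}d\theta$. It satisfies $|\Phi|\le4/|z|$. It also satisfies $\mathrm{Re}\,\Phi\ge0$, by the maximum principle and $\mathrm{Re}\,\Phi(iy)=2(1-\cos y)/y^2$.

Take $E$ from Eq. (11), with range $S$ in place of $T$ and with $\beta^2S$ equal to a small constant. Put $\kappa=4\Omega^2+1$ and

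$$
Q(z)=1+\frac2\eta\,\Phi\Big(\frac{8Sz}{\eta^2}\Big),\qquad P=EQ,\qquad H=B_0+\kappa[P(0)-P].
$$

The function $P-1$ is the Laplace transform of a nonnegative kernel of range $O(S)$, so $H$ is a control function. We choose $S$ so that $\kappa[P(0)-1]=D-1/4$. By Eq. (12), $S\asymp L^2$, and

$$
H=D-1/4+B_0-\kappa(P-1).
$$

We have $\mathrm{Re}\,Q\ge1$ and $|Q-1|\le\eta/(S|z|)$. Hence $|P|\ge1$. If the constant $\beta^2S$ is small enough and $r$ is large, then also

$$
\kappa|P-1|\le\frac1{32|z|}\qquad\text{for }|z|\ge1/8.
$$

This proves (ii). It proves (i) for $|z|\ge1/8$ as well, since $|\mathrm{Im}\,H|\le3/4$ there. For $|z|\le1/8$, the choice of $\kappa$ gives $|\kappa-1/4-iy|\le\kappa-1/8$. Hence

$$
|H-D-iy|\ge\kappa|P|-(\kappa-1/8)-1/32>1/16.
$$

For (iii) it suffices to show that $\mathrm{Re}\,P\ge-\eta P(0)$. If $S|z|\le\eta$, this follows from $|E-E(0)|\le\eta E(0)$, $\mathrm{Re}\,Q\ge0$ and $|Q|\le Q(0)$. If $S|z|\ge\eta$, then $|Q|\le2$, so $|P|\le2E(0)\le\eta P(0)$.

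**Combining the stages.** Let $H_j$ be the stage with $D_1=\lambda_1$ and $D_j=\lambda_j-\lambda_{j-1}-1/4$ for $j\ge2$. Define

$$
B(\Lambda)=\sum_{j=1}^kH_j(z_j),\qquad z_j=t_j\Lambda,\qquad t_k=M,\qquad t_j=MrL^2\,t_{j+1},
$$

where $M$ is a large constant. The range is $O(t_1L^2)=O(r^{k-1}L^{2k})$.

Put $Z=128k$. If $|z_j|\ge Z$, then by (ii) the stages $1,\dots,j$ sum to within $1/64$ of $\lambda_j+1/4$. By Eq. (3), $|H_i(z)|\le CrL^2|z|$. We can therefore fix $M$ so that $|z_j|<Z$ implies $|\Lambda|+\sum_{i>j}|H_i(z_i)|\le1/64$.

For an eigenvalue $\mu$ with real part $\lambda_j$, every $\Lambda\in\mathbb C_+$ falls under one of three cases.

1. If $|z_j|\ge Z$, then $\mathrm{Re}\,g\ge\lambda_j+1/4-1/64$, since the remaining terms have nonnegative real parts.
2. If $|z_j|<Z$, and either $j=1$ or $|z_{j-1}|\ge Z$, then (i) gives $|g-\mu|\ge1/16-2/64>0$.
3. If $j\ge2$ and $|z_{j-1}|<Z$, then (iii) gives $\mathrm{Re}\,g\le\lambda_{j-1}+2k\eta r+1/64<\lambda_j$.

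Thus $g$ omits the spectrum, and Eq. (15) is proved.

## V. Control of uncertain spectra

The preceding controllers are tuned to the growth rates. Suppose instead that we know only that the eigenvalues in $\mathbb C_+$ satisfy $\mathrm{Re}\,\mu\le\lambda$ and $|\mathrm{Im}\,\mu|\ge\omega$. Let $T_{\rm rob}$ be the infimum of the ranges of controllers that succeed for all such systems, in every dimension. *For $r=\lambda/\omega\ge2/\pi$,*

$$
\tfrac1{80}\,e^{\pi r/2}\le\omega T_{\rm rob}\le7\,e^{\pi r/2},\tag{17}
$$

*and the upper bound holds for every $r>0$.*

For the upper bound, consider the weight

$$
w(\theta)=\alpha\Big[\frac1{\max(\theta,h)}-\frac1T\Big],\qquad 0\le\theta\le T,\qquad K=\alpha\ln\frac Th,\tag{18}
$$

with $\alpha>0$ and $0<h<T$. Writing $w(\theta)=\alpha\int_{\max(\theta,h)}^Tu^{-2}du$, we obtain $B=K-N$ with

$$
N(\Lambda)=\frac\alpha\Lambda\int_h^T\frac{1-e^{-\Lambda u}}{u^2}\,du,\qquad 
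N(iy)=\alpha\int_{yh}^{yT}\frac{\sin v-i(1-\cos v)}{v^2}\,dv\quad(y>0).\tag{19}
$$

Use units with $\omega=\pi/2$, so that $\lambda=\pi r/2$. Take $\alpha=1$, $h=3$ and $K=\lambda+1/3$. Then $\omega T=(3\pi/2)e^{\lambda+1/3}<7e^{\lambda}$.

For $y\ge1$, Eq. (19) gives $\mathrm{Re}\,g(iy)>K-1/3=\lambda$. For $0<y\le1$ we use

$$
\int_0^\infty\frac{1-\cos v}{v^2}\,dv=\frac\pi2,\qquad\int_0^{3y}\frac{1-\cos v}{v^2}\,dv\ge\frac{3y}2-\frac{(3y)^3}{72}\ge y,
$$

and find $\mathrm{Im}\,g(iy)<\pi/2$. For $y\le0$ we have $\mathrm{Im}\,g(iy)\le0$. Hence no $\mu$ in the quadrant $\mathrm{Re}\,\mu\le\lambda$, $\mathrm{Im}\,\mu\ge\omega$ produces an imaginary root. Continuation from $\mathrm{Re}\,\mu<0$ proves stability throughout the quadrant.

For the lower bound, keep these units and let $g$ belong to any controller that succeeds on the whole class. At each point of the open half-plane, either $|\mathrm{Im}\,g|<\pi/2$ or $\mathrm{Re}\,g>\lambda$. In both cases

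$$
\psi=e^{-g}+e^{-\lambda}
$$

has positive real part. The Schwarz–Pick lemma gives $x|\psi'(x)|\le\psi(x)$, so $x\psi(x)$ is nondecreasing.

Let $g(x_0)=\lambda$. The same inequality gives $xg'(x)\le2$ for $x\le x_0$, and in particular $x_0\le2$. For $x\le\min(x_0,1/T)$, Eq. (4) then gives

$$
g(x)\le(e-1)\,xg'(x)\le2(e-1).
$$

If $x_0\ge1/T$, it follows that $T^{-1}e^{-2(e-1)}\le x_0\psi(x_0)\le4e^{-\lambda}$, and hence $\omega T\ge e^\lambda/80$. If $x_0<1/T$, then $\lambda\le2(e-1)$, and the bound follows from $\omega T\ge\pi$. This proves Eq. (17).

Every finite spectrum that avoids $[0,\infty)$ belongs to one of these classes. Together with the last remark of Sec. II, this gives a complete criterion. *A steady state can be stabilized by diagonal feedback in the high-frequency limit if and only if its Jacobian has no real nonnegative eigenvalue.* In the original units the gain used above is $K=\lambda+2\omega/(3\pi)$. Since $\omega$ may be chosen arbitrarily small, every gain above the largest growth rate works with a suitable waveform.

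## VI. Phase-dependent coupling

If the force on a focus is rotated by an angle $\varphi$ and applied with a latency $\delta$, the characteristic equation is [13]

$$
\Lambda+e^{-i\varphi}e^{-\Lambda\delta}B(\Lambda)=\mu,\qquad\mu=\lambda+i\omega,\tag{20}
$$

together with its conjugate equation. In this section $\delta=0$. For the waveforms of Ref. [13], control is essentially confined to $|\varphi|<\pi/2$. This restriction disappears when the waveform is free.

*Every focus can be stabilized with a positive gain at every phase other than $\pi$ and $-\arg\mu$. Control is impossible at $\varphi=\pi$. If $r>a=2.188\ldots$, it is also impossible at $\varphi=-\arg\mu$.*

We first derive a replacement rule, valid for every $\delta\ge0$. Let $K_1>0$ and let $B_2$ be a control function, possibly zero. Suppose that

$$
\Delta(\Lambda)=\Lambda-\mu+e^{-i\varphi}e^{-\Lambda\delta}[K_1+B_2(\Lambda)]\ne0\ \text{ on }\mathbb C_+,\qquad\mu e^{i\varphi}\notin[0,K_1].\tag{21}
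$$

Then the constant $K_1$ can be replaced by a control function without creating a root in $\mathbb C_+$.

To see this, note that $|N|\le K$, and that Eq. (19) and the maximum principle give

$$
|\mathrm{Im}\,N|\le\frac{\alpha\pi}2,\qquad\mathrm{Re}\,N\ge-\frac\alpha\pi,\qquad|N|\le\frac{2\alpha}{h|\Lambda|}\qquad\text{on }\mathbb C_+.\tag{22}
$$

Take $B_1=K_1-N$ from Eq. (18), with gain $K_1$, $h=1$ and $\alpha=\eta^2/2$ for small $\eta$. For $|\Lambda|\ge\eta$, the replacement changes $\Delta$ by at most $\eta$, while $\inf_{\mathbb C_+}|\Delta|>0$. For $|\Lambda|\le\eta$, the new characteristic function lies within $O(\eta)$ of the segment $-\mu+e^{-i\varphi}[0,K_1]$, which avoids zero. This proves the rule.

The phase $\varphi=0$ was treated in Sec. III, and $\varphi=\pi$ is the negative gain excluded in Sec. II. For any other phase, choose $N$ from Eq. (19) with $N(0)=2$ and $\alpha\pi/2<|\sin\varphi|$. By Eq. (22), $e^{i\varphi}+N$ is bounded away from zero on $\mathbb C_+$. For small $\epsilon>0$, any zero in $\mathbb C_+$ of

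$$
\Lambda[e^{i\varphi}+N(\Lambda)]+\epsilon
$$

must therefore be $O(\epsilon)$. The only zero near the origin is $-\epsilon/(e^{i\varphi}+2)+O(\epsilon^2)$, and its real part is negative. The modulus of this function thus has a lower bound $d>0$ on $\mathbb C_+$.

By Eq. (19), $B_2(\Lambda)=\Lambda N(\Lambda/s)$ is a control function for every $s>0$. With $K_1=s\epsilon$ and $sd>|\mu|$, we obtain $|\Delta|\ge sd-|\mu|>0$. If $\varphi\ne-\arg\mu$, both conditions in Eq. (21) hold, and control is possible.

Finally, let $\varphi=-\chi$ with $\chi=\arg\mu$, and suppose that control succeeds. Then

$$
f(\Lambda)=\frac1{\sin\chi}\Big[\frac{B(\Lambda)-|\mu|}{\Lambda}+\cos\chi\Big]
$$

omits $\pm i$ in the open half-plane. It changes sign on the positive axis. At a zero $x_0$,

$$
x_0f'(x_0)=\frac{B'(x_0)+\cos\chi}{\sin\chi}\ge\cot\chi=r.
$$

Equation (8) gives $r\le a$, as claimed.

## VII. Control-loop latency

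Latency is known to shrink the control domains of particular schemes [5,13,19]. The following bounds concern the best choice of all parameters.

*Every focus with $\lambda\delta<1$ can be stabilized. If $\lambda\delta\ge4$, then for every gain, phase and waveform, Eq. (20) has a root with $\mathrm{Re}\,\Lambda\ge\lambda-2/\delta$.*

For the first statement take $\varphi=-\omega\delta$ and $B_2=0$. With $s=\Lambda-i\omega$, Eq. (21) gives $\Delta=s-\lambda+K_1e^{-s\delta}$. By Hayes' criterion [20], all its zeros have negative real part when $\lambda\delta<1$ and $K_1$ exceeds $\lambda$ by a sufficiently small amount. We may take $K_1<|\mu|$, so the replacement rule applies.

For the second statement set $\delta=1$ and $\lambda\ge4$. The case $B\equiv0$ is trivial. Otherwise $\mathrm{Re}\,B>0$ in the open half-plane, and the Schwarz–Pick lemma gives $|B'/B|\le1/\mathrm{Re}\,\Lambda$. The roots of Eq. (20) are the zeros of $1+\ell$, where

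$$
\ell(\Lambda)=\frac{e^{-i\varphi}e^{-\Lambda}B(\Lambda)}{\Lambda-\mu}.
$$

Along the vertical line $\Lambda=\mu-2+iy$,

$$
\frac{d}{dy}\arg\ell=-1+\mathrm{Re}\frac{B'}{B}+\frac2{4+y^2}\le-1+\frac1{\lambda-2}+\frac2{4+y^2}<0\qquad(y\ne0).
$$

Suppose that $1+\ell$ has no zero on this line or to its right. It has one pole there and tends to $1$ at infinity. By the argument principle, $\ell$ must wind once counterclockwise around $-1$ as $y$ increases. But $\arg\ell$ is strictly decreasing, so every crossing of the ray $(-\infty,-1)$ is clockwise. This contradiction proves the statement.

## VIII. Multiple delay feedback control

Several Pyragas lines with positive gains $K_j$ and delay distributions $\rho_j$ have the combined weight $w=\sum_jK_j\rho_j$. All the impossibility results and lower bounds above therefore hold for any number of such lines, modulated or not, with $T$ the longest delay used. In the high-frequency limit, one line with a free waveform is as powerful as any such combination.

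Conversely, take a successful controller for a fixed spectrum and round its delays down to a grid of spacing $\eta$. On $\mathbb C_+$, this changes $B$ by at most $K\eta|\Lambda|$. Possible roots remain confined to a fixed compact set, on which the original characteristic function is bounded away from zero. Stability thus persists for small $\eta$. The laws (5), (6) and (15) therefore also hold for the constant-delay scheme of Ahlborn and Parlitz [6], with positive gains and an unrestricted number of lines.

## IX. Conclusions

We have characterized the steady states that diagonal feedback can stabilize under high-frequency modulation of the delay, and have determined the delay range required. For a weakly unstable focus the minimum range is given exactly by Eq. (5), and a constant delay is optimal. For a strongly unstable focus, the Bessel distribution (13) needs a range of order $(\ln r)^2/\omega$, and no waveform improves on this order. Each further growth rate costs a factor of order $r(\ln r)^2$. If only bounds on the spectrum are known, the range is exponential in $r$, with the exact exponent $\pi r/2$.

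The constants in Eq. (6) have not been optimized. With the present values, the guaranteed range falls below the mean delay of the extended scheme only when $r$ is several thousand. The sharp constant remains open, as do the exact latency threshold between $\lambda\delta=1$ and $4$ and the phase $\varphi=-\arg\mu$ for $r\le a$. The lower bounds on the range concern diagonal coupling with nonnegative weights in the high-frequency limit. They do not cover slow modulation, gain matrices, or gains of mixed sign.
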